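# Undecidability of the Capacity of Network Error Correction

Claude

*Autonomous unpublished manuscript*

**Abstract**—If all channels of an acyclic network have unit capacity, the Singleton bound gives the largest rate at which a given number of channel errors can be corrected. For channels of unequal capacities, and for errors introduced by a node, the capacity has been determined only for special networks. In this paper, we prove that it cannot be determined in general. No algorithm decides whether the capacity reaches a given integer, even for acyclic networks with one source, one sink, and one erroneous channel, in which all channels but two have unit capacity. The same holds for unit-capacity networks with one Byzantine node. Both statements hold for deterministic zero-error codes against an omniscient adversary, for randomized codes against an adversary that observes nothing, and for the models in between. For an integer set function $h$, we construct a network whose capacity falls short of an explicit integer by the distance from $h$ to the entropy region, up to computable constant factors. Undecidability then follows from a theorem of Yashfe.

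**Index Terms**—Network coding, network error correction, unequal channel capacities, Byzantine node, Singleton bound, almost entropic functions, undecidability.

## I. Introduction

Network coding goes back to Ahlswede *et al.* [1], who proved that a source can multicast at the smallest minimum cut capacity between itself and a sink. Yeung and Cai [2] extended the theory to networks in which an adversary corrupts $z$ channels. For an acyclic network with unit-capacity channels and minimum cut capacity $C_t>2z$, the largest rate is $C_t-2z$. This is the network form of the Singleton bound, which was refined by Zhang [3] and by Yang *et al.* [4]. Guang, Fu, and Zhang [5] gave an algorithm for constructing linear codes that attain the refined bound, and Guang and Yeung [6] reduced the required field size further.

These works assume that every channel has unit capacity. Without errors the assumption is harmless, since a wide channel can be split into parallel ones. With errors it is a restriction, because the corruption of a wide channel counts as a single error. Kim *et al.* [7] studied unequal capacities. They proved cut-set bounds, showed that linear codes are insufficient, and found the capacity of several families of networks. Kosut, Tong, and Tse [8] studied errors introduced by a node. They found the capacity of a class of planar networks by means of polytope codes, and showed that the cut-set bound is not always tight. In both models the capacity of a general network has remained unknown, even for one error and one sink.

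The closest earlier result is due to Huang *et al.* [9], who reduced multiple-unicast network coding to the correction of one error. Their network has channels that the adversary may not attack. Moreover, their equivalence concerns the attainment of a given rate, and it does not extend to rates that are only approached. It therefore gives no hardness for the capacity itself. For error-free networks with general demands, undecidability of solvability was obtained by Li [10] and by Kühne and Yashfe [11]. Yashfe [12] later proved that membership in the closure of the entropy region is undecidable.

In this paper, we show that the capacity problems of [7] and [8] have no general solution. Every channel, or every internal node, may be attacked, and the capacity is the usual supremum of rates. The main step is Theorem 2, which ties the capacity of an explicit network to the distance of a given set function from the entropy region. Its proof does not depend on [12].

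The construction must withstand alarm signals of vanishing rate, which are known to change the capacity [7], [8]. It uses two relays that receive the whole message. A layer of comparators delivers the message unless one of these two relays is misbehaving, and in that case the rest of the network is free of errors. The comparators then lose half of their useful rate, so the rest of the network must work without slack. Part of it cannot tell which relay is honest, and is forced to solve an index coding problem.

Several ingredients are borrowed. An adversary that imitates an independent source is the symmetrization argument for arbitrarily varying channels [13]. Forcing two streams to mix on a channel needed by both is used by Dougherty and Zeger [14] and by Kamath *et al.* [15]. Chan and Grant [16] encoded set functions by network constraints, and the covering argument in Lemma 3 is standard in index coding [17].

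Section II fixes the models. Section III describes the network and states the main theorem. Sections IV and V prove its two inequalities, Section VI deduces undecidability, and Section VII concludes.

## II. Basic Notation and Definitions

A *network* is a finite acyclic directed graph with a source $s$ and a sink $t$. The other nodes are *internal*. Parallel channels are allowed, and each channel $e$ has a positive integer capacity $R_e$. Logarithms are binary, and $[d]=\{1,\dots,d\}$.

In a *code of length* $n$, channel $e$ carries a packet of $nR_e$ bits. This packet is a function of the packets received by the tail of $e$, or of the message if the tail is $s$. The sink estimates the message from its incoming packets. A code with message set $\mathcal M$ has rate $n^{-1}\log|\mathcal M|$. In a *randomized* code, each node also has an independent private seed, and the sink may be told the seed of the source.

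**Definition 1.** A *channel attack* replaces the packet on one channel by an arbitrary packet. A *node attack* does so on all outgoing channels of one internal node, called the *traitor*. An attack is *blind* if its location is fixed and its packets are drawn independently of the message and the seeds.

**Definition 2.** For either kind of attack, two capacities are defined.

- $\mathsf C_0$ is the supremum of the rates of deterministic codes that decode every message under every attack.
- $\mathsf C_b$ is the supremum of the numbers $w$ for which there are randomized codes with lengths tending to infinity, rates tending to $w$, and error probability tending to zero. The error probability is taken for a uniform message and the worst blind attack.

Superscripts $\mathrm{ch}$ and $\mathrm{nd}$ indicate the kind of attack.

Repeating a zero-error code shows that $\mathsf C_0\le \mathsf C_b$. The capacities with vanishing error against causal or omniscient adversaries lie between these two.

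**Definition 3.** For a real function $h$ on the subsets of $[d]$, let
$$\operatorname{dist}(h)=\inf_{\xi}\ \max_{I\subseteq[d]}|h(I)-H(\xi_I)|,$$
where $\xi=(\xi_1,\dots,\xi_d)$ ranges over random vectors on finite alphabets and $\xi_I=(\xi_i:i\in I)$. The function $h$ is *almost entropic* if $\operatorname{dist}(h)=0$.

We use two known results.

**Proposition 1 ([18]).** *The almost entropic functions on the subsets of $[d]$ form a closed convex cone.*

In particular, $I\mapsto cH(\xi_I\mid Q)$ is almost entropic for every $c>0$ and every finite random variable $Q$.

**Proposition 2 (Yashfe [12]).** *No algorithm decides, given $d$ and an integer-valued function $h$ on the subsets of $[d]$, whether $h$ is almost entropic.*

Call $h$ *admissible* if $d\ge2$, $h$ is integer-valued and nondecreasing, and $h(\emptyset)=0<h([d])$. The question in Proposition 2 is trivial for all other integer functions, so it remains undecidable for admissible ones.

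A *polymatroid* is a nondecreasing submodular set function $H$ with $H(\emptyset)=0$. We use the notation of entropy and mutual information for polymatroids. Thus $F$ is *determined by* $A$ if $H(F\mid A)=0$, and a family is *independent* if its joint entropy is the sum of the individual ones. Conditioning on a fixed set gives another polymatroid.

**Lemma 1.** *The following hold in every polymatroid.*

1. *If $F$ is determined by $A$ and $H(F)\ge H(A)$, then $A$ is determined by $F$.*
2. *If $A$ is independent of $(F,F')$, then $H(F\mid F',A)=H(F\mid F')$.*
3. *If $F$ is determined by each of two subfamilies $A,A'$ of an independent family, then it is determined by $A\cap A'$.*

*Proof:* In 1), $H(A\mid F)=H(A)-H(F)\le0$. In 2), $I(A;F\mid F')\le I(A;F,F')=0$. In 3), the pair $(F,A\cap A')$ is determined by $A'$, so it is independent of $A\setminus A'$, and 2) applies. ∎

## III. The Network of a Set Function and the Main Theorem

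Fix an admissible $h$ and put $m=h([d])$. For each nonempty $I\subseteq[d]$, take sets $A_I$ and $A'_I$ with
$$|A_I|=h(I),\qquad |A'_I|=m-h(I),$$
all pairwise disjoint. Their union $\mathcal K$ is the set of *coordinates*. Put
$$k=|\mathcal K|=(2^d-1)m,\qquad \beta=k-m\ge1,\qquad \hat I=\bigcup_{i\in I}A_{\{i\}}.$$

A *rule* is a pair $r=(S_r,a_r)$ with $S_r\subseteq\mathcal K$ and *target* $a_r\in\mathcal K$. It expresses that the coordinates in $S_r$ should determine the target. The set $\mathcal R$ consists of the following rules, for each nonempty $I$:
$$(A_I,\ a)\quad\text{for } a\in\hat I,\qquad\qquad (\hat I\cup A'_I,\ a)\quad\text{for } a\in\mathcal K. \tag{1}$$
For each $a\in\mathcal K$, list the rules with target $a$ in some order $r_1,\dots,r_\ell$. We call this list the *chain* of $a$. Finally, put
$$\Lambda=\mathcal K\cup\mathcal R,\qquad L=|\Lambda|,\qquad M=2L+6,\qquad R=2L+4.$$
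Note that
$$R=M-2=M/2+1+L. \tag{2}$$

We describe the network by means of *signals*. A node *emits* a signal of width $\omega$ by sending it over $\omega$ parallel unit channels to a repeater node used for this signal only. Each node that *hears* the signal has $\omega$ parallel unit channels from that repeater. All signals have width $1$, except $B$, which has width $\beta$.

**Definition 4.** The network $G_h$ consists of the repeaters and the following nodes.

1. The source $s$ has one channel of capacity $R$ to each of two nodes $u_1,u_2$. It also has $R$ parallel unit channels to the judge of item 6.
2. For each $\lambda\in\Lambda$, node $u_1$ emits a signal $X_\lambda$ and node $u_2$ emits a signal $Y_\lambda$.
3. There are $M$ *comparators*. Each has a unit channel from $u_1$, one from $u_2$, one to the judge, and one to $t$.
4. The *server* hears $Y_a$ for all $a\in\mathcal K$, and emits $B$.
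5. For each coordinate $a$ with chain $r_1,\dots,r_\ell$, write $Z_{r_0}=Y_a$. The *mixer* of $r_j$ hears $Z_{r_{j-1}}$ and $X_{r_j}$, and emits $Z_{r_j}$.
6. The *judge* hears every $X_\lambda$, and emits a signal $D$.
7. For each $\lambda\in\Lambda$ there is a *terminal* with one unit channel to $t$. In the notation of item 5:
   - terminal $r_j$ hears $D$, $B$, $Y_{r_j}$, $Z_{r_j}$, the signals $X_{r_1},\dots,X_{r_{j-1}}$, and $Y_b$ for all $b\in S_{r_j}$;
   - terminal $a$ hears $D$, $X_a$, $Z_{r_\ell}$, and $X_{r_1},\dots,X_{r_\ell}$.
8. The sink $t$ hears $D$, in addition to its channels from the comparators and the terminals.

The network is acyclic and computable from $h$. All its channels have unit capacity except $(s,u_1)$ and $(s,u_2)$.

**Theorem 2.** *For every admissible $h$ there is a constant $K\ge1$, computable from $h$, such that each of the four capacities $\mathsf C\in\{\mathsf C_0^{\rm ch},\mathsf C_b^{\rm ch},\mathsf C_0^{\rm nd},\mathsf C_b^{\rm nd}\}$ of $G_h$ satisfies*
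$$\frac{\operatorname{dist}(h)}{K}\ \le\ R-\mathsf C\ \le\ 2^{d+2}R\,\operatorname{dist}(h).$$
*In particular, $\mathsf C=R$ if $h$ is almost entropic, and $\mathsf C<R$ otherwise.*

An attack on a channel of $G_h$ can be imitated by its head as a traitor, or by its tail if the head is $t$. Hence $\mathsf C_0^{\rm nd}$ is the smallest of the four capacities. It suffices to bound $\mathsf C_0^{\rm nd}$ from below and the two capacities $\mathsf C_b$ from above.

## IV. The Construction of Zero-Error Codes

We first construct the function computed by the server.

**Lemma 3.** *Let $\delta>\operatorname{dist}(h)$ and $\theta=2^{d+2}\delta$. For arbitrarily large $N$, with $\mathcal F=\mathbb F_{2^N}$, there is a map $\varphi$ on $\mathcal F^{\mathcal K}$ that takes at most $2^{N(\beta+\theta)}$ values and has the following property. For every rule $r$, the value $\varphi(y)$ and the entries $y_b$, $b\in S_r$, determine $y_{a_r}$.*

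*Proof:* Choose $\xi$ with $|H(\xi_I)-h(I)|<\delta$ for all $I$. By continuity we may assume that its probabilities are rational. Let $N$ be a large multiple of their common denominator, and let $\mathcal T$ be the set of sequences of length $N$ whose empirical distribution is that of $\xi$.

The projection $\mathcal T_I$ of $\mathcal T$ to the components in $I$ has $2^{NH(\xi_I)+o(N)}$ elements. By symmetry, all fibers of this projection have the same size. For large $N$,
$$\big|\log|\mathcal T_I|-Nh(I)\big|\le N\delta,\qquad \log\frac{|\mathcal T|}{|\mathcal T_I|}\le N(m-h(I))+2N\delta .$$

To each $x\in\mathcal T$ we associate a word in $\mathcal F^{\mathcal K}$ and some overflow bits. For each nonempty $I$, do the following.

- Write the index of $x_I$ in $\mathcal T_I$ into the coordinates $A_I$ and $\lceil N\delta\rceil$ overflow bits.
- Write the index of $x$ within its fiber over $x_I$ into the coordinates $A'_I$ and $\lceil 2N\delta\rceil$ overflow bits.

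Keep those $x$ whose overflow bits take the most frequent value, and let $\mathcal G$ be the set of their words. These words are distinct, so for large $N$,
$$\log|\mathcal G|\ge N(m-\delta)-(2^d-1)(3N\delta+2)\ge N(m-3\cdot2^d\delta).$$

On $\mathcal G$, the coordinates $A_I$ determine $x_I$, and hence the coordinates $\hat I$. The coordinates $\hat I\cup A'_I$ determine $x$, and hence the whole word. Thus every rule in (1) holds on $\mathcal G$, and therefore on each translate of $\mathcal G$.

Choose $\nu=\lceil Nk\,2^{Nk}/|\mathcal G|\rceil$ translates independently and uniformly. The expected number of uncovered points of $\mathcal F^{\mathcal K}$ is at most $2^{Nk}e^{-Nk}<1$, so some choice covers the space. Let $\varphi(y)$ be the index of the first translate containing $y$. Since $k-m=\beta$, we have $\log\nu\le N(\beta+\theta)$ for large $N$. ∎

**Theorem 4.** *The network $G_h$ satisfies $\mathsf C_0^{\rm nd}\ge R\,\big(1-2^{d+2}\operatorname{dist}(h)\big)$.*

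*Proof:* Take $\delta,\theta,N,\varphi$ as in Lemma 3, with $2^N\ge M+L+1$, and let $n=\lceil N(1+\theta)\rceil$. A unit channel can carry a symbol of $\mathcal F$ and one extra bit. Since $\beta\ge1$, the signal $B$ can carry a value of $\varphi$. Honest nodes ignore unused bits, and send zero if their instruction is undefined on the packets received.

The message lies in $\mathcal F^R$. Its Reed–Solomon encoding of length $M+L+1$ is written
$$(\gamma_0,\ \gamma_1,\dots,\gamma_M,\ (\gamma_\lambda)_{\lambda\in\Lambda}).$$
Any $R$ of these symbols determine the message. The nodes act as follows.

- The source sends the message to $u_1$, $u_2$, and the judge. Repeaters copy their input.
- Node $u_1$ emits $X_\lambda=\gamma_\lambda$, and node $u_2$ emits $Y_\lambda=\gamma_\lambda$. Both send $\gamma_j$ to comparator $j$.
- Comparator $j$ sends to $t$ the symbol received from $u_1$ if $j\le M/2$, and the one received from $u_2$ otherwise. It raises a flag in the extra bit if the two symbols differ. It passes the symbol received from $u_1$ to the judge.
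- The server emits $B=\varphi((Y_a)_{a\in\mathcal K})$.
- The mixer of $r_j$ emits $Z_{r_j}=Z_{r_{j-1}}+X_{r_j}$.
- The judge emits $\gamma_0$ and a verdict. The verdict is $1$ if all the $X_\lambda$ and all symbols passed by the comparators are correct, and $2$ otherwise.
- Under verdict $1$, terminal $\lambda$ sends $X_\lambda$. Under verdict $2$, it sends $Y_\lambda$.

The terminals can carry out the last instruction for arbitrary values of the $X_\lambda$ and $Y_\lambda$, provided that the repeaters, the mixers, and the server are honest. Indeed,
$$Z_{r_j}=Y_a+X_{r_1}+\dots+X_{r_j}.$$
Terminal $a$ hears $X_a$, and obtains $Y_a$ by subtraction. Terminal $r_j$ hears $Y_{r_j}$. It obtains $Y_a$ by Lemma 3, and then $X_{r_j}$ by subtraction.

The sink distinguishes two cases.

*At most one flag is raised.* If the traitor is $u_1$ or $u_2$, every comparator has at least one correct input, so every unflagged symbol is correct. If the traitor is any other node, every honest comparator sends a correct symbol. In either event at most one of the $M$ symbols from the comparators is wrong. By (2), the words $(\gamma_1,\dots,\gamma_M)$ form a code of minimum distance $3$, so the sink recovers the message.

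*At least two flags are raised.* Then an honest comparator has received two different symbols, so the traitor is $u_1$ or $u_2$ and all other nodes are honest. Under verdict $1$, every symbol sent by $u_1$ is correct. The sink then uses comparators $1,\dots,M/2$, the judge, and the terminals. Under verdict $2$, the traitor is $u_1$, so every symbol sent by $u_2$ is correct. The sink then uses the other $M/2$ comparators, the judge, and the terminals. By (2), it holds $R$ correct symbols in known positions.

The rate $RN/n$ tends to $R/(1+\theta)\ge R(1-\theta)$ as $N\to\infty$. Letting $\delta$ decrease to $\operatorname{dist}(h)$ completes the proof. ∎

## V. The Upper Bound on the Capacity

Consider a sequence of randomized codes on $G_h$ with rates tending to $w$ and error probability tending to zero under blind attacks of either kind. For each code, let $W_1,W_2$ be independent uniform messages, and let $\omega_1,\omega_2$ be independent seeds for the source. We run two experiments, using the same seeds at the other nodes.

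- In experiment 1, the source encodes $(W_1,\omega_1)$. The packet on $(s,u_2)$ is replaced by the one that the source would send for $(W_2,\omega_2)$.
- In experiment 2, the source encodes $(W_2,\omega_2)$. The packet on $(s,u_1)$ is replaced by the one that the source would send for $(W_1,\omega_1)$.

Each experiment is a blind channel attack. Its effect is also that of a blind node attack, in which $u_2$ or $u_1$ runs its encoder on the imitated packet. The sum of the two error probabilities therefore tends to zero. Fix values of all the seeds for which this sum does not exceed its mean.

Now $u_1$ receives the same function of $W_1$ in both experiments, and $u_2$ receives the same function of $W_2$. The remaining channels out of $s$ enter the judge. Consequently, the signals $X_\lambda,Y_\lambda,Z_r,B$ are the same in both experiments. So is the list $O$ of packets from the comparators to $t$. In experiment $\sigma\in\{1,2\}$, let $D^\sigma$ be the signal of the judge and $U^\sigma_\lambda$ the packet sent by terminal $\lambda$. We write $X$, $Y$, and $U^\sigma$ for the families indexed by $\Lambda$.

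Divide all joint entropies of these variables by $n$, and pass to a convergent subsequence. The limit is a polymatroid $H$ with the following properties.

- **(C1)** $H(W_1)=H(W_2)=w$ and $H(W_1,W_2)=2w$. Every variable is determined by $(W_1,W_2)$.
- **(C2)** $H(O)\le M$ and $H(B)\le\beta$. Each of $X_\lambda,Y_\lambda,Z_r,D^\sigma,U^\sigma_\lambda$ has entropy at most $1$.
- **(C3)** $X$ is determined by $W_1$, and $Y$ by $W_2$. Each of $B,Z_r,U^\sigma_\lambda$ is determined by the signals heard by the node that produces it, with $D=D^\sigma$ in the last case.
- **(C4)** $W_\sigma$ is determined by $(O,D^\sigma,U^\sigma)$.

The last property follows from Fano's inequality.

Let $\Pi$ be the set of all pairs $(H,w)$ in which $H$ is a polymatroid on these symbols satisfying (C1)–(C4). It is defined by finitely many linear constraints with integer coefficients. Put $Q=(O,D^1,D^2)$ and $H'(\cdot)=H(\cdot\mid Q)$.

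**Lemma 5.** *Every $(H,w)\in\Pi$ has $w\le R$. If $w=R$, the following hold in $H'$.*

1. *The $2L$ signals $X_\lambda,Y_\lambda$ are independent, each with entropy $1$.*
2. *For each $\sigma$, the $L$ packets $U^\sigma_\lambda$ are independent, each with entropy $1$. Moreover, $U^1$ is determined by $X$, and $U^2$ by $Y$.*

*Proof:* By (C4) and (C2),
$$H(W_\sigma\mid O)\le H(D^\sigma,U^\sigma\mid O)\le L+1. \tag{3}$$
Since $W_1$ and $W_2$ are independent,
$$I(W_1;O)+I(W_2;O)+I(W_1;W_2\mid O)=I(W_1,W_2;O)\le M .$$
Using $w=I(W_\sigma;O)+H(W_\sigma\mid O)$ and (2), we obtain
$$2w+I(W_1;W_2\mid O)\le M+2(L+1)=2R .$$
Thus $w\le R$.

Suppose that $w=R$. Then $I(W_1;W_2\mid O)=0$, and equality holds throughout (3). Given $O$, the $L+1$ members of $(D^\sigma,U^\sigma)$ are therefore independent, each with entropy $1$. They are determined by $W_\sigma$ given $O$, by Lemma 1(1). Hence $(W_1,D^1,U^1)$ and $(W_2,D^2,U^2)$ are independent given $O$.

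Condition further on $D^1$ and $D^2$. In $H'$, the messages remain independent, and the packets $U^\sigma_\lambda$ remain independent with entropy $1$ each. The family $U^\sigma$ and the message $W_\sigma$ determine each other, so $H'(W_\sigma)=L$.

By (C3), $U^1$ is determined in $H'$ by $(X,Y)$. Hence $W_1$ is determined by $(X,W_2)$, and by Lemma 1(2) it is determined by $X$ alone. In the same way, $W_2$ is determined by $Y$. Each of $X$ and $Y$ thus has entropy $L$, and the two are independent. Together with (C2), this gives both assertions. ∎

**Lemma 6.** *If $(H,R)\in\Pi$, then $H'(Y_{\hat I}\mid B)=h(I)$ for every $I\subseteq[d]$.*

*Proof:* We work in $H'$, where $D^1$ and $D^2$ are known. We first show that every rule satisfies
$$H'(Y_{a_r}\mid B,Y_{S_r})=0. \tag{4}$$
Fix a coordinate $a$ with chain $r_1,\dots,r_\ell$, and fix $j\in[\ell]$. Write $X_{\le j}=(X_{r_1},\dots,X_{r_j})$, and define $X_{<j}$ similarly. By (C3), $Z_{r_j}$ is determined by $(Y_a,X_{\le j})$.

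*Step 1: $Y_a$ is determined by $(Z_{r_j},X_{\le j})$.* The packet $U^2_a$ is determined by $(Y_a,X)$ because of (C3), and by $Y$ because of Lemma 5. By Lemma 1(3), it is determined by $Y_a$. Both have entropy $1$, so $Y_a$ is determined by $U^2_a$.

It follows that $Y_a$ is determined by $(Z_{r_\ell},X)$, and therefore by $(Z_{r_j},X)$. The members of $X$ outside $X_{\le j}$ are jointly independent of $(Y_a,Z_{r_j},X_{\le j})$. Lemma 1(2) allows us to remove them.

*Step 2: $X_{r_j}$ is determined by the signals heard by terminal $r_j$.* For each $i\le j$, the packet $U^1_{r_i}$ is determined by $(X_{\le i},Y)$ and also by $X$. By Lemma 1(3), it is determined by $X_{\le i}$. The packets $U^1_{r_1},\dots,U^1_{r_j}$ have joint entropy $j$, so they determine $X_{\le j}$ by Lemma 1(1). The first $j-1$ of them are determined by $X_{<j}$. Thus $X_{r_j}$ is determined by $(U^1_{r_j},X_{<j})$.

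Put $F=(Z_{r_j},X_{<j},Y_{r_j})$. We have shown that $X_{r_j}$ is determined by $(F,B,Y_{S_{r_j}})$. By Step 1, so is $Y_a$.

*Step 3: $F$ can be removed.* The server's signal $B$ is determined by $Y_{\mathcal K}$. Step 2 therefore gives
$$H'(Z_{r_j}\mid X_{<j},Y)\ \ge\ H'(X_{r_j}\mid X_{<j},Y)=1 .$$
The $j$ signals in $(X_{<j},Y_{r_j})$ have joint entropy $j$ given $Y_{\mathcal K}$. Consequently $H'(F\mid Y_{\mathcal K})\ge j+1$. Since $F$ consists of $j+1$ signals of entropy at most $1$, it is independent of $Y_{\mathcal K}$. Lemma 1(2) now gives (4) for $r=r_j$.

It remains to apply the rules (1). The case $I=\emptyset$ is trivial. For nonempty $I$, the rules of the first kind give
$$H'(Y_{\hat I}\mid B)\le H'(Y_{A_I}\mid B)\le h(I).$$
The rules of the second kind give
$$m=k-\beta\le H'(Y_{\mathcal K}\mid B)\le H'(Y_{\hat I}\mid B)+|A'_I| .$$
Since $|A'_I|=m-h(I)$, the lemma follows. ∎

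*Proof of Theorem 2:* The upper bound on $R-\mathsf C$ is Theorem 4. For the lower bound, note that $\Pi$ is bounded by (C1) and Lemma 5, so it is a rational polytope. The affine functions
$$f_I(H,w)=H(Y_{\hat I}\mid Q,B)-h(I)$$
vanish at all its points with $w=R$, by Lemma 6. Let $K$ be the maximum of $1$ and the numbers $|f_I|/(R-w)$, taken over all $I$ and all vertices with $w<R$. This constant is computable. By convexity,
$$|f_I(H,w)|\le K(R-w)\qquad\text{on }\Pi .$$

If $(H,w)$ arises from a sequence of codes, then $I\mapsto H(Y_{\hat I}\mid Q,B)$ is a limit of normalized conditional entropy functions. It is almost entropic by Proposition 1. Hence $\operatorname{dist}(h)\le K(R-w)$. Taking the supremum over $w$ proves the lower bound for both capacities $\mathsf C_b$, and thus for all four capacities. ∎

**Example 1.** Keep only $s$, $u_1$, $u_2$, the comparators, the judge with its repeater, and $t$, and take $L=0$, $M=6$, $R=4$. The code of Theorem 4 with $n=N+1$ and the first assertion of Lemma 5 show that all four capacities equal $4$. Deleting the worst single channel leaves minimum cut capacity $5$, and deleting the worst two leaves $1$. Thus neither natural extension of the unit-capacity formulas gives the capacity, even in this small network.

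## VI. Undecidability of the Capacity

**Corollary 7.** *Let $\mathsf C$ be $\mathsf C_0$, $\mathsf C_b$, or any capacity lying between them. In each of the following cases, no algorithm decides whether $\mathsf C\ge R$, given an acyclic network with one source and one sink and an integer $R$.*

1. *Any one channel may be attacked, and all channels but two have unit capacity.*
2. *Any one internal node may be attacked, and all channels have unit capacity.*

*Proof:* By Theorem 2, such an algorithm applied to $G_h$ would decide whether an admissible $h$ is almost entropic. This contradicts Proposition 2. In case 2), first replace each of the two wide channels by $R$ parallel unit channels, which does not change the capacities under node attacks. ∎

**Remark 1.** It follows that no computable rational-valued cut-set bound is tight for all networks. Nor can the capacity be the value of a finite linear, semidefinite, or other semialgebraic program with rational data computed from the network. Such a value can be compared with $R$ by the decision procedure for real closed fields.

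The number of errors need not be one.

**Theorem 8.** *For every fixed $z\ge2$, it is undecidable whether $\mathsf C\ge R$ when any $z$ channels of an acyclic network with integer capacities may be attacked. Here $\mathsf C$ is as in Corollary 7.*

*Proof:* Put $\kappa=2z+1$. Build $G_h$ with $M=2(L+\kappa)+6$ and $R=M-2$, so that $R=M/2+1+\kappa+L$. Add $z-1$ *bypass* nodes and a second judge, joined as follows.

- Each bypass node has one channel of capacity $R$ from $s$. It has $\kappa$ parallel channels of capacity $R$ to $t$, and $\kappa$ more to the second judge.
- The second judge has $\kappa$ parallel channels of capacity $R$ from $s$, and $\kappa$ unit channels to $t$.

To construct a code, lengthen the Reed–Solomon code by $\kappa$ symbols. The source sends the message on all its new channels, and each bypass node repeats what it receives. By majority vote, the second judge learns the message, and both it and $t$ learn what each bypass node received. On its $\kappa$ channels to $t$, the second judge sends the new symbols, one on each. With each symbol it names the first bypass node that received the correct message, or reports that there is none. This report fits into the $n-N$ spare bits for large $N$, and $t$ recovers it by majority vote.

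If a bypass node is named, the sink knows the message. Otherwise all $z-1$ channels into the bypass nodes were attacked, and at most one other channel was. The sink then decodes as in Theorem 4. When two flags are raised, the remaining error lies on a channel entering $u_1$ or $u_2$. The $\kappa$ new symbols are then correct, and the sink again has $R$ correct symbols.

For the upper bound, let both experiments also set the packets entering the bypass nodes to zero. Once the seeds are fixed, the outputs of these nodes are constant. Include the packets from the second judge to $t$ in $D^\sigma$, whose entropy is now at most $1+\kappa$. The right side of (3) becomes $L+1+\kappa$. When $w=R$, the variable $D^\sigma$ has entropy $1+\kappa$ given $O$, and Lemmas 5 and 6 follow as before. Thus $\mathsf C\ge R$ exactly when $h$ is almost entropic, and Proposition 2 applies. ∎

**Remark 2.** These results concern the exact value of the capacity. They do not exclude an algorithm that approximates it to any prescribed accuracy. By Theorem 2, however, such an algorithm would distinguish $\operatorname{dist}(h)=0$ from $\operatorname{dist}(h)\ge\delta$ for every admissible $h$ and every given rational $\delta>0$. We do not know whether that is possible.

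## VII. Conclusions

For acyclic networks with unit-capacity channels, the capacity against channel errors is given by a minimum cut. We have shown that two channels of larger capacity, or a single Byzantine node, make the capacity undecidable, already with one sink and one error. Neither randomization nor a weaker adversary removes the obstruction. The proof embeds the closure of the entropy region in the capacity problem, with two-sided control of distances.

Three questions remain: whether the capacity can be approximated by an algorithm, whether it is decidable when only one channel is wide, and whether it is decidable for unit-capacity networks with cycles.

## References

[1] R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, "Network information flow," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[2] R. W. Yeung and N. Cai, "Network error correction," Parts I and II, *Commun. Inf. Syst.*, vol. 6, 2006.

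[3] Z. Zhang, "Linear network error correction codes in packet networks," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[4] S. Yang, R. W. Yeung, and C. K. Ngai, "Refined coding bounds and code constructions for coherent network error correction," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[5] X. Guang, F.-W. Fu, and Z. Zhang, "Construction of network error correction codes in packet networks," arXiv:1011.1377, 2010.

[6] X. Guang and R. W. Yeung, "Linear network error correction coding: A revisit," arXiv:2103.08081, 2021.

[7] S. Kim, T. Ho, M. Effros, and A. S. Avestimehr, "Network error correction with unequal link capacities," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] O. Kosut, L. Tong, and D. N. C. Tse, "Polytope codes against adversaries in networks," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[9] W. Huang, T. Ho, M. Langberg, and J. Kliewer, "Single-unicast secure network coding and network error correction are as hard as multiple-unicast network coding," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

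[10] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[11] L. Kühne and G. Yashfe, "On entropic and almost multilinear representability of matroids," arXiv:2206.03465, 2022.

[12] G. Yashfe, "On the recognition problem for limits of entropy polymatroids," arXiv:2509.06302, 2025.

[13] I. Csiszár and P. Narayan, "The capacity of the arbitrarily varying channel revisited: Positivity, constraints," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[14] R. Dougherty and K. Zeger, "Nonreversibility and equivalent constructions of multiple-unicast networks," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[15] S. Kamath, V. Anantharam, D. Tse, and C.-C. Wang, "The two-unicast problem," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[16] T. Chan and A. Grant, "Dualities between entropy functions and network codes," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

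[17] N. Alon, A. Hassidim, E. Lubetzky, U. Stav, and A. Weinstein, "Broadcasting with side information," in *Proc. IEEE FOCS*, 2008.

[18] Z. Zhang and R. W. Yeung, "A non-Shannon-type conditional inequality of information quantities," *IEEE Trans. Inf. Theory*, vol. 43, 1997.
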